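\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.13in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Fn}{\mathcal F_n}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{A Double-Counting Proof for the Mayer--Erd\H{o}s Farey Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n)$ be the least number of terms of the Farey sequence of order $n$ that separate two terms $a/b<c/d$ with $a<c$ and $b>d$. Cipollini proved that $f(n)=(1/4+o(1))n$, which answers Erd\H{o}s Problem 1005. We give a short proof of this theorem in the stronger form
\[
  f(n)=\frac n4+O(1).
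\]
The lower bound comes from Pick's theorem and from counting the edges of a graph in two ways. It needs no M\"obius inversion, totient estimates or numerical verification.
\end{abstract}

\section{Introduction}

Let $n\ge4$, and write $\Fn$ for the set of reduced fractions in $[0,1]$ with denominator at most $n$. As in \cite{Cipollini}, a pair $a/b<c/d$ in $\Fn$ is called \emph{badly ordered} when
\[
  a<c \qquad\text{and}\qquad b>d.
\]
We are concerned with
\[
  f(n)=\min\#\left(\Fn\cap\left(\frac ab,\frac cd\right)\right),
\]
where the minimum runs over all badly ordered pairs. Erd\H{o}s Problem 1005 asks whether $f(n)/n$ tends to a positive limit \cite{Bloom}.

Mayer showed that $f(n)\to\infty$ \cite{Mayer}, and Erd\H{o}s that $f(n)\gg n$ \cite{Erdos}. Van Doorn obtained $(1/12-o(1))n\le f(n)\le n/4+4$ and conjectured an exact formula \cite{vanDoorn}. Cipollini then proved that the limit is $1/4$ \cite{Cipollini}. Building on that proof, Wang, Xie and Zhao established van Doorn's formula for large $n$, and determined every value of $f(n)$ with computer assistance \cite{WXZ}. Both of these papers count reduced fractions near a rational approximation by M\"obius inversion, and then bound the increments of a weighted totient sum, partly by numerical checks. We give a combinatorial proof that avoids these steps.

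\begin{theorem}\label{thm:main}
For $n\ge4$,
\[
  \frac n4-2<f(n)\le\frac n4+O(1).
\]
In particular $f(n)=(1/4+o(1))n$, so the constant in Erd\H{o}s Problem 1005 is $1/4$.
\end{theorem}

For the lower bound we form a graph on the fractions between a badly ordered pair, joining $p/q$ to $p'/q'$ when $|pq'-p'q|=1$. This graph has at most twice as many edges as vertices. Comparing it with the lattice points of a triangle shows that it has more than $n/2$ edges. The only outside result used is Pick's theorem \cite{Pick}: a closed triangle with vertices in $\mathbb Z^2$, area $A>0$ and $B$ lattice points on its boundary contains exactly $A+B/2+1$ lattice points.

\section{Reduction to elementary intervals}

Fix a badly ordered pair $a/b<c/d$ in $\Fn$, and let $N$ be the number of elements of $\Fn$ strictly between them. Both fractions are reduced, so $b>d\ge1$ forces $a\ge1$, and then $c\ge2$ forces $c<d$. Hence
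\begin{equation}\label{eq:order}
  2\le a+1\le c<d\le b-1.
\end{equation}
Following \cite{vanDoorn,Cipollini}, we pass to the elementary interval, which we take to be closed:
\[
  I=\left[\frac ab,\frac{a+1}{b-1}\right]
  \subseteq\left[\frac ab,\frac cd\right]\subset(0,1).
\]
The set $V=\Fn\cap I$ has at most $N+2$ elements, so it suffices to show that
\begin{equation}\label{eq:target}
  \#V>\frac n4.
\end{equation}
Elements of $V$ are always written in lowest terms. Choose $h/s\in V$ with the least denominator, so that $1\le h<s$, and put
\[
  k=\floor{\frac ns}.
\]

\section{Auxiliary estimates}

Two fractions $p/q$ and $p'/q'$ with positive denominators are \emph{neighbors} if $|pq'-p'q|=1$. Neighbors are automatically reduced, and their distance is $1/(qq')$. They need not be consecutive in $\Fn$. The first lemma is classical.

\begin{lemma}[Neighbors]\label{lem:neighbors}
Let $p/q$ be reduced.
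\begin{enumerate}
\item[\textup{(i)}] The neighbors of $p/q$ on a given side of it have distinct denominators, and these are exactly the positive integers in one residue class modulo $q$.
\item[\textup{(ii)}] A fraction strictly between $p/q$ and a neighbor $p'/q'$ has denominator greater than $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The side fixes the sign in $pq'-p'q=\pm1$. Given $q'\ge1$, this equation has an integer solution $p'$ exactly when $pq'\equiv\pm1\pmod q$, and the solution is then unique. This gives (i). If $x/y$ lies strictly between $p/q$ and $p'/q'$, then
\[
  \frac1{yq'}\le\left|\frac xy-\frac{p'}{q'}\right|<\frac1{qq'},
\]
which gives (ii).
\end{proof}

The second lemma counts the fractions in $I$ without requiring them to be reduced.

\begin{lemma}[Lattice points]\label{lem:lattice}
We have
\[
  \sum_{p/q\in V}\floor{\frac nq}\ge\frac{n+k}2+2.
\]
\end{lemma}

\begin{proof}
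The sum counts the points $(x,y)\in\mathbb Z^2$ with $1\le y\le n$ and $x/y\in I$, grouped by the value of $x/y$.

The triangle with vertices $(0,0)$, $(a,b)$ and $(a+1,b-1)$ has area $(a+b)/2$ and at least three lattice points on its boundary. By Pick's theorem it contains at least $(a+b+3)/2$ lattice points besides the origin, and all of these are counted.

Next, for each $y=b,\dots,n$ take $x=\lfloor ay/b\rfloor+1$. Then $a/b<x/y\le(a+1)/b$, so $(x,y)$ is counted. It lies outside the triangle, whose only point with $y\ge b$ is $(a,b)$. The sum is therefore at least
\[
  \frac{a+b+3}2+(n-b+1)=\frac{n+(a+1+n-b)}2+2.
\]
Finally, $1/s\le h/s\le(a+1)/(b-1)$ and $s\ge2$, so
\[
  k\le\frac{b-1}s+\frac{n-b+1}s<(a+1)+(n-b+1).
\]
Thus $k\le a+1+n-b$, and the lemma follows.
\end{proof}

\section{The lower bound}

Join two elements of $V$ by an edge when they are neighbors, and let $E$ be the number of edges.

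\subsection{At most two edges per vertex}\label{sec:few}

List $V$ by increasing denominator, with fractions of equal denominator in increasing order. A neighbor that precedes $p/q$ in the list has denominator at most $q$. By Lemma \ref{lem:neighbors}(i), there is at most one such neighbor on each side of $p/q$. Counting each edge at its later vertex gives
\begin{equation}\label{eq:few}
  E\le2\,\#V.
\end{equation}

\subsection{More than \texorpdfstring{$n/2$}{n/2} edges}

For $p/q\in V\setminus\{h/s\}$, call a neighbor of $p/q$ \emph{inward} if it has denominator at most $n$ and lies on the same side of $p/q$ as $h/s$. Let $D(p/q)$ be the number of inward neighbors. By Lemma \ref{lem:neighbors}(i),
\begin{equation}\label{eq:degree}
  D(p/q)\ge\floor{\frac nq}.
\end{equation}
Since $s\le q$, Lemma \ref{lem:neighbors}(ii) shows that an inward neighbor cannot lie beyond $h/s$. It therefore belongs to $V$ and is strictly closer to $h/s$ than $p/q$ is. So each inward neighbor gives an edge, and no edge arises twice:
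\begin{equation}\label{eq:inward}
  E\ge\sum_{p/q\in V\setminus\{h/s\}}D(p/q).
\end{equation}

This sum omits $h/s$, which contributes $k$ to the sum in Lemma \ref{lem:lattice}. That lemma has $k/2$ to spare, and we recover the other half from the neighbors of $h/s$. The distances from $h/s$ to the endpoints of $I$ are
\[
  \frac{bh-as}{bs}
  \qquad\text{and}\qquad
  \frac{(a+1)s-(b-1)h}{(b-1)s}.
\]
The two numerators are integers with sum $h+s\ge3$, so one of them is at least $2$. Hence $I$ extends at least $2/(ns)$ to one side of $h/s$.

The range $n/2<q\le n$ contains at least $n/2\ge ks/2$ consecutive integers. By Lemma \ref{lem:neighbors}(i), at least $\lfloor k/2\rfloor$ neighbors $p/q$ of $h/s$ on the side just found have $q$ in this range. They lie in $V$, because their distance from $h/s$ is $1/(qs)<2/(ns)$. Their denominators are distinct and congruent modulo $s$, so all but at most one satisfy $q+s\le n$. Each of those has the two inward neighbors
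\[
  \frac hs\qquad\text{and}\qquad\frac{p+h}{q+s},
\]
while $\lfloor n/q\rfloor=1$. Thus \eqref{eq:degree} is strict for at least $\lfloor k/2\rfloor-1\ge(k-3)/2$ fractions. Now \eqref{eq:inward} and Lemma \ref{lem:lattice} give
\begin{equation}\label{eq:many}
  E\ge\left(\frac{n+k}2+2\right)-k+\frac{k-3}2=\frac{n+1}2.
\end{equation}
Together with \eqref{eq:few}, this proves \eqref{eq:target}. Hence $f(n)>n/4-2$.

\section{The upper bound}

We use a pair found by van Doorn \cite{vanDoorn}. With $m=\lfloor n/4\rfloor$, the fractions
\[
  \frac{2m-1}{4m}<\frac{2m}{4m-1}
\]
are reduced, lie in $\Fn$, and are badly ordered. A fraction $p/q\in\Fn$ lies strictly between them exactly when
\[
  -\frac q{2m}<2p-q<\frac q{4m-1}.
\]
If $q<4m$, then $2p-q$ is $0$ or $-1$. The first value gives only $1/2$. The second requires $q$ to be odd with $2m<q<4m$, and gives $m$ fractions. If $4m\le q\le n$, then $q\le4m+3\le7m$, so $|2p-q|<4$. As there are at most four such $q$, they give $O(1)$ fractions. Therefore
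\[
  f(n)\le m+O(1)=\frac n4+O(1).
\]

\section{Conclusion}

The bounds of Sections 4 and 5 complete the proof of Theorem \ref{thm:main}. We end with a refinement, not needed for the theorem, which shows that the same count is sharp for every even $n$.

\begin{remark}
By \eqref{eq:order},
\[
  \frac ab<\frac a{b-1}<\frac a{b-2}<\frac{a+1}{b-1}.
\]
The two middle fractions, once reduced, precede $a/b$ in the list of Section \ref{sec:few}. They also precede $c/d$ if $c/d\in V$, since in that case $d=b-1$. So the first two entries of the list lie strictly between $a/b$ and $c/d$. The first has no earlier neighbor and the second has at most one. Hence at most $2N-3$ edges are counted at vertices other than $a/b$ and $c/d$. Each of $a/b$ and $c/d$ has elements of $V$ on one side only, and so accounts for at most one edge. Thus $E\le2N-1$, and \eqref{eq:many} gives
\[
  f(n)\ge\frac{n+3}4\qquad(n\ge4).
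\]
Van Doorn proved that $f(4m)\le m+1$ and $f(4m+2)\le m+2$ for all $m\ge1$ \cite[Theorem 1]{vanDoorn}, so both bounds are equalities. This recovers the even case of the formula in \cite{WXZ} without computation. We do not recover their formula for odd $n$.
\end{remark}

\section*{Acknowledgments and contribution statement}

The asymptotic formula is Cipollini's theorem \cite{Cipollini}, and the sharper bounds on $f(n)$ stated here also follow from the work of Wang, Xie and Zhao \cite{WXZ}. The contribution of this paper is the proof of the lower bound by comparing edges with lattice points.

The elementary interval appears in \cite{vanDoorn,Cipollini}. The observation that the two numerators in Section 4.2 add up to $h+s$ is taken from \cite[Section 4.1]{Cipollini}. Van Doorn used the progressions of neighbors of a fraction with small denominator in \cite[Lemma 2]{vanDoorn}, and the upper-bound construction is his. The graph is a finite part of the classical Farey graph, and the fact behind \eqref{eq:few}, that a fraction has two parents in that graph, is standard; see \cite[Chapter 1]{Hatcher}. A related count over the whole Farey sequence is the formula of Hall and Shiu for the sum of the indices \cite{HallShiu}.

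\end{document}
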